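\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title{Local quantizations of Teichm\"uller space and uniqueness of Kashaev algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the formal deformation quantizations of Kashaev coordinates that are built triangle by triangle and do not depend on the triangulation. The product and the coordinate changes may be given by arbitrary differential operators, with smooth or with rational coefficients. Every such quantization is equivalent, in exactly one way, to a generalized Kashaev algebra. There are two invariants: the Planck constant, and a parameter which in the operator theory is the total boundary length.
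\end{abstract}

\maketitle

\section{Introduction}

Chekhov and Fock \cite{CF} and Kashaev \cite{Kas} quantized the Teichm\"uller space of a punctured surface $S$ by explicit formulas. They make the coordinates of an ideal triangulation $q$--commute, and they use the quantum dilogarithm to pass from one triangulation to another. It is natural to ask how much of this is forced by the classical geometry.

Guo and Liu \cite{GL} found that Kashaev's formulas are not the only possible ones, and they asked whether the larger family which they constructed is unique. In this paper we answer the question in the setting of deformation quantization. We do not assume that the coordinates $q$--commute, or that the coordinate changes have any particular shape. Both are consequences of the classification.

\subsection{Generalized Kashaev algebra}

Kashaev attaches two coordinates $Y,Z$ to each triangle of a decorated ideal triangulation. All coordinate changes are composed of two rational maps: a map $\rho$ for rotating the mark of one triangle, and a map $\varphi$ for exchanging the diagonal between two triangles. In the quantum theory $ZY=q^2YZ$, and $\rho,\varphi$ are replaced by algebra isomorphisms $\widehat\rho,\widehat\varphi$. The isomorphisms of \cite{GL} depend on $q$ and on two further numbers $a,b$, and they define the \emph{generalized Kashaev algebra} $\widehat{\mathcal K}^q_S(a,b)$. Kashaev's algebra is the case $a=q^{-1}$, $b=q$. Up to rescaling the generators, $a$ and $b$ enter only through the number $\alpha$ given by
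$$e^{-\alpha}=q\,a^4b^3 .$$

\subsection{Classification of local quantizations}

A \emph{local quantization} consists of a star product on the functions of $Y,Z$, together with deformations of $\rho$ and $\varphi$ which preserve it and satisfy the relations among the moves. It gives a triangulation independent algebra for every surface. The functions may be either rational, or smooth on the positive quadrant.

Our main result is Theorem \ref{thm:main}. \emph{Every local quantization is equivalent to a generalized Kashaev algebra. The power series $q$ and $\alpha$ are uniquely determined, and so is the equivalence.} In particular every smooth local quantization can be made rational. Moreover Kashaev's quantization is, up to reparametrizing $\hbar$, the only one that is invariant under reversal of orientation. These consequences are stated in Corollary \ref{cor:mirror}.

The closest earlier result is due to Bai \cite{Bai}. He takes the Chekhov--Fock algebras as given, and proves that the isomorphisms between them are essentially unique under a list of natural conditions. Here the algebras are unknown as well. We compare two quantizations order by order, as in Drinfeld's uniqueness theorem for quantum groups \cite{Dr}. The difference at each order is a $1$--form satisfying a five-term relation, and the main work is to find all such forms. For this we regard the five-term relation as a cocycle condition on configurations, as Bloch did for the dilogarithm \cite{Bl}, and we reduce to Lie algebra cohomology by differentiation, in the manner of van Est \cite{vE}. The answer is Proposition \ref{prop:forms}.

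\subsection{Operators and quantum Teichm\"uller space}

The parameter $\alpha$ also has a meaning in the Hilbert space theory. Frenkel and Kim \cite{FrK} constructed a family of rotation operators compatible with Kashaev's pentagon operator. In Theorem \ref{thm:operators} we determine all the unitary ones. They are parametrized by real $\alpha$, and for suitable $\alpha$ the representation of the mapping class group is linear, not only projective.

For $\alpha=0$, the relationship with the Chekhov--Fock operators was worked out by Teschner \cite{Te}, following \cite{Kas}. Analogues at roots of unity are in \cite{Ish,GY}. In that case the signed boundary lengths add up to zero. Theorem \ref{thm:split} extends Teschner's decomposition to all real $\alpha$ and shows that the lengths add up to $2\chi(S)\alpha$. Thus the generalized Kashaev algebras account for all boundary lengths.

\subsection{Open questions}

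Theorem \ref{thm:main} concerns power series in $\hbar$. For a fixed complex number $q$ we classify $\widehat\rho$ only when the pentagon isomorphism is Kashaev's, and we do not know the answer when both are allowed to vary. We also do not treat non-local quantizations, which are defined for one surface and are only required to be equivariant under its mapping class group.

\section{Decorated ideal triangulations}\label{sec:moves}

Let $S$ be an oriented surface of genus $g$ with $p\geq1$ punctures, and suppose that $m=2g-2+p>0$. A \emph{decorated ideal triangulation} $\tau$ is an ideal triangulation whose $2m$ triangles are numbered and carry one marked corner each. The sides of a triangle are labelled counterclockwise by $s\in\mathbb Z/3$, with side $0$ opposite to the mark. We follow the conventions of \cite{GL}. The same definitions apply to a polygon.

Let $P=\R_{>0}^2$, with coordinates $Y=e^y$, $Z=e^z$, Poisson bracket $\{z,y\}=1$, and symplectic form $\Omega=dy\wedge dz$. Each triangle carries a copy of $P$. Apart from reindexings there are two moves.

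The \emph{mark rotation} $\rho_i$ moves the mark of the triangle $\tau_i$ one step counterclockwise. The new coordinates are
$$\rho(Y,Z)=(Z/Y,\ 1/Y).$$
The \emph{diagonal exchange} $\varphi_{ij}$ applies when $\tau_i$ and $\tau_j$ are glued along their $0$--sides. It turns the inside of this quadrilateral by a quarter turn clockwise. The new coordinates are
$$\varphi(Y_i,Z_i,Y_j,Z_j)=\frac{(Z_j,\ Y_i,\ Z_i,\ Y_j)}{Y_iY_j+Z_iZ_j}.$$
Both maps preserve the Poisson bracket.

In a quantization, a move from $\tau$ to $\tau'$ gives an isomorphism from the algebra of $\tau'$ to the algebra of $\tau$. Put $\widehat\omega_{ij}=\widehat\rho_j\circ\widehat\varphi_{ij}\circ\widehat\rho_i$. The relations to be satisfied are
\begin{equation}\label{fml:rel}
\widehat\rho^{\,3}=\mathrm{Id},\qquad
\widehat\varphi_{12}^{\,2}=(12),\qquad
\widehat\omega_{12}\circ\widehat\omega_{13}\circ\widehat\omega_{23}
=\widehat\omega_{23}\circ\widehat\omega_{12},
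\end{equation}
where $(12)$ exchanges the two triangles. The last relation runs through the five triangulations of a pentagon. Any two decorated ideal triangulations are joined by moves. All relations among moves follow from (\ref{fml:rel}), the rules for reindexing, and the commutation of moves in different triangles. See \cite{Te} and \cite[Proposition 4.3]{Kim}.

\section{Local quantizations}

Throughout the paper $\OO(P^n)$ denotes either the smooth complex functions on $P^n$, or the rational functions of $Y_1,Z_1,\dots,Y_n,Z_n$. We speak of the \emph{smooth case} and the \emph{rational case}. Differential operators have finite order and coefficients in $\OO$.

\begin{definition}\label{def:local}
A local quantization is a triple $(\star,\widehat\rho,\widehat\varphi)$ with the following properties.
\begin{enumerate}
\item $u\star v=uv+\sum_{k\geq1}\hbar^kB_k(u,v)$ is an associative product on $\OO(P)[[\hbar]]$, the $B_k$ are bidifferential operators, and
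$$B_1(u,v)-B_1(v,u)=2\pi\ii\,\{u,v\}.$$
We give $\OO(P^n)[[\hbar]]$ the $n$--th tensor power of this product.
\item $\widehat\rho$ and $\widehat\varphi$ are automorphisms of $\OO(P)[[\hbar]]$ and $\OO(P^2)[[\hbar]]$. Each is the pull-back $\rho^*$ or $\varphi^*$, followed by a series $1+\sum_{k\geq1}\hbar^kD_k$ of differential operators.
\item The relations (\ref{fml:rel}) hold.
\end{enumerate}
An equivalence is a series $1+\sum_{k\geq1}\hbar^kD_k$ of differential operators on $\OO(P)$ which, applied in each triangle, carries one triple to the other.
\end{definition}

By Section \ref{sec:moves}, a local quantization assigns to every surface an algebra that does not depend on the triangulation. An equivalence induces isomorphisms of these algebras which commute with the mapping class groups.

We now write the generalized Kashaev algebra in this form. Let $\hbar'\in\hbar+\hbar^2\C[[\hbar]]$ and $q=e^{\pi\ii\hbar'}$. Let $\star$ be the Moyal product, so that $e^w\star e^{w'}=q^{\{w,w'\}}e^{w+w'}$ for affine functions $w,w'$ of the $y_i,z_i$. Choose $c_0,c_1\in\hbar\C[[\hbar]]$, put $\alpha=c_0+2c_1$, and attach to the three sides of a triangle the functions
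\begin{equation}\label{fml:sides}
h^0=y-z+c_0,\qquad h^1=z+c_1,\qquad h^2=-y+c_1 .
\end{equation}
Then $\{h^{s+1},h^s\}=1$ and $h^0+h^1+h^2=\alpha$. Let $\widehat\rho$ be the substitution $h^s\mapsto h^{s+1}$.

For two triangles put $x=h_1^0+h_2^0-\alpha$ and $X=e^x$. Let $L$ be the affine symplectic substitution given, for $\{i,j\}=\{1,2\}$, by
\begin{equation}\label{fml:L}
h_i^0\mapsto h_i^2+h_j^1,\qquad
h_i^1\mapsto h_i^0-h_j^1=h_j^2+x,\qquad
h_i^2\mapsto h_i^1 .
\end{equation}
For $n\geq0$ put $G_n(X)=\prod_{k=1}^n(1+q^{2k-n-1}X)$ and $G_{-n}=G_n^{-1}$. For a Laurent monomial $e^w$ define
$$\mathcal A\big(e^wf(X)\big)=e^wf(X)\,G_n(X),\qquad n=\{w,x\},$$
where the products are ordinary products of functions. Let $\widehat\varphi=\mathcal A\circ L$.

\begin{lemma}\label{lem:family}
These formulas define a local quantization. It is the generalized Kashaev algebra with $a=q^{-1}e^{c_1-c_0}$ and $b=q\,e^{c_0-2c_1}$.
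\end{lemma}

\begin{proof}
Let $X_0$ be the value of $X$ at $\hbar=0$. Then $\log G_n(X)-n\log(1+X_0)$ is a series in $\hbar$ without constant term. Its coefficients are polynomials in $n$ and $(1+X_0)^{-1}$. Replacing $n$ by the vector field $\{\,\cdot\,,x\}$, which annihilates $X_0$, we see that $\mathcal A$ extends to $\OO(P^2)[[\hbar]]$ as a pull-back followed by a series of differential operators. By Taylor's formula the same is true of $L$ and $\widehat\rho$.

Identities between such operators can be tested on Laurent monomials. Hence the identity $G_{n+n'}(X)=G_n(q^{-n'}X)\,G_{n'}(q^nX)$ shows that $\mathcal A$ is an automorphism. We have
$$\widehat\varphi(e^{h_i^2})=e^{h_i^1}+e^{h_i^1+x},\qquad
\widehat\varphi(e^{-h_i^1})=e^{-h_j^2}+e^{-h_j^2-x}.$$
With products and inverses taken for $\star$, we obtain
\begin{align*}
\widehat\rho(Y)&=aY^{-1}Z, & \widehat\varphi(Y_i)&=(bY_iY_j+Z_iZ_j)^{-1}Z_j,\\
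\widehat\rho(Z)&=Y^{-1}, & \widehat\varphi(Z_i)&=b(bY_iY_j+Z_iZ_j)^{-1}Y_i .
\end{align*}
These are the isomorphisms of \cite[Section 3]{GL}. The relations (\ref{fml:rel}) are proved there by a calculation which is valid over any field of coefficients, in particular over $\C((\hbar))$.
\end{proof}

Note that $qa^4b^3=e^{-\alpha}$. Two choices of $(c_0,c_1)$ with the same $\alpha$ are equivalent by a translation of $y,z$. We write $\mathcal K(\hbar',\alpha)$ for the choice $c_0=c_1=\alpha/3$. For this choice $\star$ and $\widehat\rho$ do not depend on $\alpha$, while
\begin{equation}\label{fml:twist}
\widehat\varphi_\alpha=E^{\otimes2}\circ\widehat\varphi_0\circ(E^{\otimes2})^{-1},\qquad
E=\exp\Big(\frac{\alpha}{12}(\partial_z-\partial_y)\Big).
\end{equation}

\section{Kashaev coordinates and configurations of vectors}

\subsection{Configuration spaces}

In the smooth case let $V=\R^2$ and $G=\mathrm{GL}_2^+(\R)$, and write $v<v'$ if $\det(v,v')>0$. In the rational case let $V=\C^2$ and $G=\mathrm{GL}_2(\C)$, and let $v<v'$ mean only that $\det(v,v')\neq0$. Put
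$$M_n=\{(v_0,\dots,v_n)\in V^{n+1}: v_i<v_j\ \mbox{for all}\ i<j\},\qquad \Delta_{ij}=\det(v_i,v_j).$$
Functions and forms are smooth or rational, according to the case. In the rational case auxiliary points are always chosen generically.

The group $G$ acts simply transitively on $M_1$. Think of $v_0,\dots,v_n$ as the vertices of a polygon in counterclockwise order, and of $\Delta_{ij}$, $i<j$, as a number on the arc joining $v_i$ to $v_j$. In a marked triangle let $Y$ and $Z$ be the numbers on the sides $1$ and $2$, divided by the number on the side $0$. In this way a decorated triangulation of the polygon identifies $M_n/G$ with $P^{n-1}$, birationally in the rational case. Since $\Delta_{02}\Delta_{13}=\Delta_{01}\Delta_{23}+\Delta_{03}\Delta_{12}$, the coordinate changes are $\rho$ and $\varphi$.

Let $\partial_j$ delete the vector $v_j$, and put
$$\delta=\sum_{j\geq0}(-1)^j\partial_j^*,\qquad
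\delta'=\sum_{j\geq1}(-1)^j\partial_j^*,\qquad
t(v_0,\dots,v_n)=(v_1,\dots,v_n,-v_0).$$
On $M_2/G=P$ the map $t$ is $\rho$. If $M_3/G$ is identified with $P^2$ using the diagonal $v_0v_2$ and marks at $v_1,v_3$, then $t^{-1}$ is $\varphi$.

A function or form $f$ on $M_n$ is \emph{cyclic} if $t^*f=(-1)^nf$. On $M_{n+1}$ we have $\partial_jt=t\partial_{j+1}$ for $j\leq n$, and $\partial_{n+1}t=\partial_0$. Hence $\delta$ preserves cyclicity.

\subsection{Vanishing of cohomology}

Let $\g=\mathfrak{gl}_2(\C)$, with identity matrix $I$. Let $H\subset G$ be the stabilizer of the first basis vector $e_1$, and let $\h$ be its Lie algebra. The group $H$ acts simply transitively on $O=\{v:e_1<v\}$, and also on $\{v:v<e_1\}$. If $W$ is a finite dimensional algebraic representation of $\mathrm{GL}_2$, the $H$--equivariant $W$--valued forms on either orbit compute $H^*(\h,W)$.

\begin{lemma}\label{lem:lie}
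We have $H^*(\h,V^*)=0$, $H^*(\h,V^*\otimes\g)=0$ and $H^0(\h,\Lambda^2V^*\otimes\g)=0$. The space $H^1(\h,\g)$ is spanned by the form $d\log\det(v,e_1)\cdot I$.
\end{lemma}

\begin{proof}
The algebra $\h$ is spanned by the matrix units $D=E_{22}$ and $N=E_{12}$, and $[D,N]=-N$. Let $W_k$ be the eigenspace of $D$ with eigenvalue $k$. Since $D$ acts trivially on cohomology, we may restrict to cochains of weight zero. This gives $H^0=\ker$, $H^1=\ker\oplus\operatorname{coker}$ and $H^2=\operatorname{coker}$, for the map $N:W_0\to W_{-1}$.

If $I\in\g$ acts on $W$ as $-e$, this map is the raising operator of $\mathfrak{sl}_2$ from weight $-e$ to weight $2-e$. It is bijective for $e=1$ and injective for $e=2$. For $W=\g$ it is surjective with kernel $\C I$, so $H^1(\h,\g)$ has dimension one. The given form is closed and equivariant. It is not the differential of an equivariant function, because such a function has constant trace.
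\end{proof}

Let $C^n(W)$ be the space of $G$--equivariant functions $M_n\to W$.

\begin{lemma}\label{lem:A}
If $H^*(\h,W)=0$, then the complex $(C^*(W),\delta')$ is exact at $C^2(W)$ and at $C^3(W)$.
\end{lemma}

\begin{proof}
Put $v_0=e_1$. A cochain becomes an $H$--equivariant function of points $v_1<\dots<v_n$ of $O$. In the smooth case $O$ is a half-plane ordered by the angle. Its intervals are convex, and any finitely many points of an open interval have a lower bound in that interval.

A cocycle in $C^2(W)$ is a function $c$ such that
\begin{equation}\label{fml:add}
c(v_1,v_3)=c(v_1,v_2)+c(v_2,v_3).
\end{equation}
Its differential in the second variable does not depend on the first variable. So it is a closed equivariant $1$--form on $O$, and equals $dk$ for an equivariant function $k$. Then $c(v_1,v_2)=k(v_2)-k'(v_1)$ for some function $k'$, and (\ref{fml:add}) gives $k'=k$. Thus $c$ is a coboundary.

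A cocycle in $C^3(W)$ is a function $\xi$ such that
\begin{equation}\label{fml:xi}
\xi(v_1,v_2,v_3)=\xi(w,v_2,v_3)-\xi(w,v_1,v_3)+\xi(w,v_1,v_2).
\end{equation}
Therefore, for fixed $w$, the function $c(v_1,v_2)=d_w\xi(w,v_1,v_2)$ satisfies (\ref{fml:add}). Fix one point $w$ and a point $v_*>w$, and put $k(w,v)=c(u,v)-c(u,v_*)$, where $u>w$ is a lower bound for $v$ and $v_*$. By (\ref{fml:add}) this does not depend on $u$. Extend $k$ to all $w$ by equivariance. It is a $1$--form in $w$, and
$$d_w\xi(w,v_1,v_2)=k(w,v_2)-k(w,v_1).$$
Hence $d_wk(w,v)$ does not depend on $v$, and is an equivariant $2$--form on $O$. Since $H^2(\h,W)=0$, we can subtract from $k$ an equivariant $1$--form on $O$ so that $d_wk=0$.

We claim that $k(\,\cdot\,,v)$ is exact. In the smooth case this holds because $\{w\in O:w<v\}$ is convex. In the rational case, a closed rational $1$--form on $\C^2$ is exact if its residues vanish. The differences $k(\,\cdot\,,v_2)-k(\,\cdot\,,v_1)$ are exact, so the $W$--valued divisor of residues of $k(\,\cdot\,,v)$ does not depend on $v$. It is therefore $H$--invariant. So it is supported on the line $\C e_1$, and its coefficient lies in $H^0(\h,W)=0$. This proves the claim.

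Choose a primitive $K(\,\cdot\,,v)$ for one $v$, and extend it to all $v$ by equivariance. Then
$$\eta(v_1,v_2)=\xi(w,v_1,v_2)-K(w,v_2)+K(w,v_1)$$
does not depend on $w$ and is equivariant. By (\ref{fml:xi}), $\xi=-\delta'\eta$.
\end{proof}

\begin{lemma}\label{lem:B}
The complex $(C^*(\g),\delta)$ is exact at $C^2(\g)$, and $\delta$ is injective on $C^1(\g)$.
\end{lemma}

\begin{proof}
Let $\mu\in C^2(\g)$ and $\delta\mu=0$. The differential of $\mu$ in its first variable $w$ is a $\delta'$--cocycle in $C^2(V^*\otimes\g)$. By Lemmas \ref{lem:lie} and \ref{lem:A},
$$d_w\mu(w,v_1,v_2)=k(w,v_2)-k(w,v_1),\qquad k\in C^1(V^*\otimes\g).$$
So $d_wk(w,v)$ does not depend on $v$. It is a $G$--equivariant $\g$--valued $2$--form on $V-\{0\}$, and it vanishes because $H^0(\h,\Lambda^2V^*\otimes\g)=0$.

Thus $k(\,\cdot\,,e_1)$ is a closed $H$--equivariant $1$--form. By Lemma \ref{lem:lie} and equivariance,
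$$k(w,v)=d_wK(w,v)+c\,d_w\log\det(w,v)\cdot I$$
with $K\in C^1(\g)$ and $c\in\C$. It follows that
$$\nu(v_1,v_2)=\mu(w,v_1,v_2)-K(w,v_2)+K(w,v_1)-c\log\frac{\det(w,v_2)}{\det(w,v_1)}\cdot I$$
does not depend on $w$. In the rational case $c=0$, since the differential of a rational function has no residues. In both cases $\nu\in C^1(\g)$, and the equation $\delta\mu=0$ gives $\mu=\delta\nu$.

Now let $\nu\in C^1(\g)$ and $\delta\nu=0$, that is, $\nu(v_0,v_2)=\nu(v_0,v_1)+\nu(v_1,v_2)$. The differential of $\nu$ in its first variable does not depend on the second. It vanishes because $H^0(\h,V^*\otimes\g)=0$. Hence $\nu(v_0,v_2)=\nu(v_1,v_2)$, and so $\nu=0$.
\end{proof}

\subsection{Five-term relation for differential forms}

Put
$$\beta_0=d\log\frac{\Delta_{13}}{\Delta_{02}}=d\log(Y_1Y_2+Z_1Z_2).$$
This is a cyclic $1$--form on $M_3/G$.

\begin{prop}\label{prop:forms}
\begin{enumerate}
\item Let $\beta$ be a cyclic $1$--form on $M_3/G$ with $\delta\beta=0$. Then $\beta=c\beta_0+\delta\eta$ for a unique constant $c$ and a unique cyclic $1$--form $\eta$ on $M_2/G$.
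\item A cyclic $2$--form $\gamma$ on $M_2/G$ with $\delta\gamma=0$ is a constant multiple of $\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We first work with all $G$--invariant $1$--forms on $M_n$. The coefficient of $dv_0$ in such a form lies in $C^n(V^*)$. Since $t^{n+1}=-I\in G$, each element of $C^n(V^*)$ is the coefficient of $dv_0$ in exactly one cyclic invariant form. Under this bijection $\delta$ corresponds to $\delta'$. By Lemma \ref{lem:A}, the complex of cyclic invariant $1$--forms is exact on $M_2$ and on $M_3$.

The \emph{moment} of an invariant $1$--form $\zeta$ is the element $\mathrm m(\zeta)\in C^n(\g)$ defined by
$$\operatorname{tr}\big(\mathrm m(\zeta)A\big)=\zeta(Av_0,\dots,Av_n),\qquad A\in\g.$$
The map $\mathrm m$ commutes with $\delta$ and $t^*$, and it is bijective for $n=1$. The form $\zeta$ descends to $M_n/G$ if and only if $\mathrm m(\zeta)=0$. The cyclic invariant form $\eta_0=\frac13\,d\log(\Delta_{01}\Delta_{12}\Delta_{02})$ satisfies
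$$\mathrm m(\eta_0)=I,\qquad \delta\eta_0=\tfrac23\beta_0 .$$

To prove existence, write $\beta=\delta\zeta$ with $\zeta$ cyclic and invariant. Then $\mu=\mathrm m(\zeta)$ is cyclic and $\delta\mu=\mathrm m(\beta)=0$. By Lemma \ref{lem:B}, $\mu=\delta\nu$. Put $\sigma=\nu+t^*\nu$. The equation $t^*\mu=\mu$ reads
$$\sigma(v_0,v_1)=\sigma(v_0,v_2).$$
So $\sigma$ does not depend on its second variable. Since $t^*\sigma=\sigma$, it does not depend on the first either. By equivariance $\sigma=2c'I$ for a constant $c'$. Then $\nu-c'I$ is cyclic, and is the moment of a cyclic invariant form $\theta$ on $M_1$. The form
$$\eta=\zeta-\delta\theta-c'\eta_0$$
is cyclic and has moment zero, and $\beta=\frac23c'\beta_0+\delta\eta$.

To prove uniqueness, suppose that $\frac23c'\beta_0+\delta\eta=0$, with $\eta$ cyclic of moment zero. Then $\eta+c'\eta_0=\delta\theta$ for a cyclic invariant form $\theta$ on $M_1$. Taking moments gives $\delta(\mathrm m(\theta)-c'I)=0$, so $\mathrm m(\theta)=c'I$ by Lemma \ref{lem:B}. But $t^*\mathrm m(\theta)=-\mathrm m(\theta)$. Hence $c'=0$, $\theta=0$ and $\eta=0$.

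(2) Write $\gamma=f\Omega$. The hypothesis says that the form $f(Y_1,Z_1)\Omega_1+f(Y_2,Z_2)\Omega_2$ on $P^2$ is preserved by $\varphi$. Dividing it by $\Omega_1+\Omega_2$, we get a $\varphi$--invariant endomorphism of the cotangent bundle, which multiplies $dy_i$ and $dz_i$ by $f(Y_i,Z_i)$. By invariance,
$$\varphi^*dy_1=dz_2-d\log(Y_1Y_2+Z_1Z_2)$$
is an eigenvector. Its coefficients of $dy_1$ and $dy_2$ are both nonzero. Therefore $f(Y_1,Z_1)=f(Y_2,Z_2)$, and $f$ is constant.
\end{proof}

\section{Uniqueness of Kashaev algebra}

\subsection{Comparison of two quantizations}

We use the Hochschild--Kostant--Rosenberg theorem in the following form \cite{GR}: a bidifferential Hochschild $2$--cocycle on $\OO(P)$ is the sum of a bivector field and the coboundary of a differential operator. It holds in both of our cases, because the complex in question is the tensor product of $\OO(P)$ with the cobar complex of $\C[\partial_y,\partial_z]$. Coboundaries of differential operators are symmetric.

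Let $\Pi$ be the Poisson bivector. By means of the symplectic form we identify vector fields with $1$--forms, and bivector fields with $2$--forms. We normalize these identifications so that the Lie derivative $\mathcal L_\eta\Pi$ corresponds to $-d\eta$.

Let $k\geq1$. Two local quantizations $Q=(\star,\widehat\rho,\widehat\varphi)$ and $Q'=(\star',\widehat\rho',\widehat\varphi')$ \emph{agree to order $k$} if
$$\star'\equiv\star\pmod{\hbar^{k+1}},\qquad \widehat\rho'\equiv\widehat\rho,\quad\widehat\varphi'\equiv\widehat\varphi\pmod{\hbar^k}.$$
In that case the coefficient $B$ of $\hbar^{k+1}$ in $\star'-\star$ is a Hochschild cocycle. So
$$\gamma(u,v)=\frac{B(u,v)-B(v,u)}{2\pi\ii}$$
is a bivector field on $P$. For any composition $\psi$ of moves write
$$\widehat\psi'\circ\widehat\psi^{-1}=1+\hbar^ks_\psi+O(\hbar^{k+1}).$$
We call $(s_\rho,s_\varphi,\gamma)$ the \emph{difference} of $Q'$ from $Q$. Differences are additive: if three quantizations agree to order $k$, the difference of the third from the first is the sum of the two intermediate differences. A field on $P$ is regarded as a field on $P^n$ by summing over the factors.

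\begin{lemma}\label{lem:diff}
Suppose that $Q$ and $Q'$ agree to order $k$.
\begin{enumerate}
\item $s_\psi$ is a vector field, and $\psi^*\gamma-\gamma=ds_\psi$.
\item Transporting $Q'$ by an equivalence $1-\hbar^k\eta+O(\hbar^{k+1})$, where $\eta$ is a vector field, adds $(\rho^*\eta-\eta,\ \varphi^*\eta-\eta,\ d\eta)$ to the difference. If $\eta$ is cyclic, this is $(0,\delta\eta,d\eta)$.
\item If $s_\rho=0$, then $\gamma$ and $\beta=s_\varphi$ are cyclic, $\delta\beta=0$, and $\delta\gamma=d\beta$.
\item There are nonzero constants $C,C'$ such that, for all $r,r'\in\C$, the difference of $\mathcal K(\hbar'+r'\hbar^{k+1},\alpha+r\hbar^k)$ from $\mathcal K(\hbar',\alpha)$ is $(0,\ Cr\beta_0,\ C'r'\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Modulo $\hbar^{k+2}$, the map $\widehat\psi'\circ\widehat\psi^{-1}$ carries the product $\star+\hbar^{k+1}\psi^*B$ to the product $\star+\hbar^{k+1}B$. At order $\hbar^k$ this says that $s=s_\psi$ is a derivation. The antisymmetric part at order $\hbar^{k+1}$ is
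$$s\{u,v\}+(\psi^*\gamma)(u,v)=\{su,v\}+\{u,sv\}+\gamma(u,v).$$
Thus $\psi^*\gamma-\gamma=-\mathcal L_s\Pi$, which corresponds to $ds$.

(2) Conjugation by the equivalence adds $\psi^*\eta-\eta$ to $s_\psi$. It leaves the product unchanged modulo $\hbar^{k+1}$, and adds $-\mathcal L_\eta\Pi$ to $\gamma$. A cyclic form on $M_2/G$ does not depend on the mark. Its sum over the two new triangles of a quadrilateral, minus its sum over the two old ones, is its image under $\delta$.

(3) By (1), $\gamma$ is invariant under $\rho$, hence cyclic, and then $\delta\gamma=d\beta$. For a sequence of moves in a polygon, regard all the forms $s_\psi$ as forms on $M_n/G$. This is consistent because the coordinate changes are symplectic. The form of a composition is then the sum of the forms of its moves, and mark rotations and reindexings contribute zero.

Both $Q$ and $Q'$ satisfy $\widehat\varphi^{\,2}=(12)$. Hence $\beta+\varphi^*\beta=0$, so $\beta$ is cyclic. For $i_0<i_1<i_2<i_3$, the exchange of the diagonal $i_0i_2$ for $i_1i_3$ contributes $\beta(v_{i_0},v_{i_1},v_{i_2},v_{i_3})$, and the opposite exchange contributes its negative. In a pentagon there are two ways to go from the diagonals $\{02,03\}$ to the diagonals $\{14,24\}$. They contribute $\partial_1^*\beta+\partial_3^*\beta$ and $\partial_4^*\beta+\partial_2^*\beta+\partial_0^*\beta$. By (\ref{fml:rel}) these are equal, so $\delta\beta=0$.

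(4) The change of $\hbar'$ gives $\gamma=r'\Pi$, and does not affect $\widehat\rho,\widehat\varphi$ modulo $\hbar^{k+1}$. The change of $\alpha$ affects only $\widehat\varphi$, through (\ref{fml:twist}). The vector field $\partial_z-\partial_y$ corresponds to a nonzero multiple of $d\log(YZ)$, and
$$\varphi^*d\log(Y_1Z_1Y_2Z_2)-d\log(Y_1Z_1Y_2Z_2)=-4\beta_0 .$$
This proves the formula.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{thm:main}
Let $Q$ be a local quantization, with smooth or with rational coefficients. There are unique series $\hbar'\in\hbar+\hbar^2\C[[\hbar]]$ and $\alpha\in\hbar\C[[\hbar]]$ such that $Q$ is equivalent to the generalized Kashaev algebra $\mathcal K(\hbar',\alpha)$. The equivalence is also unique.
\end{theorem}

\begin{proof}
The coefficients of $\hbar$ in the products of $Q$ and $\mathcal K(\hbar,0)$ differ by a symmetric cocycle, hence by a coboundary. So after an equivalence $Q$ agrees with $\mathcal K(\hbar,0)$ to order $1$.

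Suppose that $Q$ agrees with $\mathcal K(\hbar',\alpha)$ to order $k$. We remove the difference in four steps.

\textbf{Step 1.} Since $\widehat\rho^{\,3}=\mathrm{Id}$, we have $s_\rho+\rho^*s_\rho+(\rho^*)^2s_\rho=0$. Hence $s_\rho=\eta-\rho^*\eta$ for $\eta=\frac13(2s_\rho+\rho^*s_\rho)$. By Lemma \ref{lem:diff}(2) we may assume that $s_\rho=0$.

\textbf{Step 2.} By Lemma \ref{lem:diff}(3) and Proposition \ref{prop:forms}(1), $s_\varphi=c\beta_0+\delta\eta$ with $\eta$ cyclic. By Lemma \ref{lem:diff}(2) we may assume that $s_\varphi=c\beta_0$, still with $s_\rho=0$. Then $\delta\gamma=c\,d\beta_0=0$, so $\gamma=c'\Omega$ by Proposition \ref{prop:forms}(2).

\textbf{Step 3.} By Lemma \ref{lem:diff}(4) we can add a multiple of $\hbar^k$ to $\alpha$, and a multiple of $\hbar^{k+1}$ to $\hbar'$, so that the difference becomes zero.

\textbf{Step 4.} Now $B$ is symmetric, hence a coboundary. An equivalence $1+\hbar^{k+1}D$ removes it, and does not change $\widehat\rho,\widehat\varphi$ modulo $\hbar^{k+1}$.

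The two quantizations now agree to order $k+1$. The equivalences used are congruent to $1$ modulo $\hbar^k$. So the process converges $\hbar$--adically, which proves existence.

For uniqueness, let $F$ be an equivalence from $\mathcal K(\hbar',\alpha)$ to $\mathcal K(\hbar'',\alpha')$. We show by induction on $k$ that
$$F\equiv1,\quad \alpha'\equiv\alpha\pmod{\hbar^k},\qquad \hbar''\equiv\hbar'\pmod{\hbar^{k+1}}.$$
This is true for $k=1$. Assume it for $k$, and write $F=1-\hbar^k\eta+O(\hbar^{k+1})$. The two products agree modulo $\hbar^{k+1}$, so $\eta$ is a vector field. Let $r$ be the coefficient of $\hbar^k$ in $\alpha'-\alpha$, and let $r'$ be that of $\hbar^{k+1}$ in $\hbar''-\hbar'$. Parts (2) and (4) of Lemma \ref{lem:diff} give
$$(\rho^*\eta-\eta,\ \varphi^*\eta-\eta,\ d\eta)=(0,\ Cr\beta_0,\ C'r'\Omega).$$
So $\eta$ is cyclic and $\delta\eta=Cr\beta_0$. By the uniqueness in Proposition \ref{prop:forms}(1), $\eta=0$ and $r=0$. Then $r'=0$, and the induction is complete.
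\end{proof}

Reversing the orientation of a triangle exchanges $Y$ and $Z$. Let $\iota$ denote this substitution, performed in every triangle. The \emph{mirror image} of $(\star,\widehat\rho,\widehat\varphi)$ has the product $(u,v)\mapsto\iota(\iota v\star\iota u)$ and the isomorphisms $\iota\widehat\rho^{\,-1}\iota$ and $\iota\widehat\varphi^{\,-1}\iota$.

\begin{corollary}\label{cor:mirror}
\begin{enumerate}
\item Every smooth local quantization is equivalent to one whose coefficients are rational functions.
\item A local quantization is equivalent to its mirror image if and only if it is equivalent to Kashaev's quantization $\mathcal K(\hbar',0)$ for some $\hbar'$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement is immediate from Theorem \ref{thm:main}. For the second, mirror images of equivalent triples are equivalent. The mirror image of $\mathcal K(\hbar',\alpha)$ has the same $\star$ and $\widehat\rho$. In $\mathcal K(\hbar',\alpha)$ we have, with ordinary products of functions,
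$$\widehat\varphi(Y_i^{-1})=Z_i+e^{-\alpha/3}\,Y_iY_jZ_j^{-1},\qquad
\widehat\varphi(Z_i^{-1})=Y_j+e^{\alpha/3}\,Y_i^{-1}Z_iZ_j .$$
Since $\widehat\varphi^{\,-1}=\widehat\varphi\circ(12)$, the mirror image is $\mathcal K(\hbar',-\alpha)$. The uniqueness of $\alpha$ gives the result.
\end{proof}

\section{Operators and quantum Teichm\"uller space}

\subsection{Unitary mark rotations}

From now on $\hbar$ is a positive real number and $q=e^{\pi\ii\hbar}$. Let $y,z$ be the standard self-adjoint operators on $L^2(\R)$ with $[z,y]=2\pi\ii\hbar$. Commutation relations are understood in Weyl form. For a real linear combination $w$ of such operators put $\mathsf E(w)=\exp(\ii w/2\pi\hbar)$.

We recall Kashaev's operators \cite{Kas}. Ours are the complex conjugates of those in \cite[Section 1.3]{FK}. There is a unitary $\mathsf R_0$ which conjugates $y$ to $z-y$ and $z$ to $-y$. There is a unitary
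$$\mathsf T=\Phi(y_1-z_1+z_2)\,\mathsf L$$
on $L^2(\R^2)$, where $\mathsf L$ conjugates $(y_1,z_1,y_2,z_2)$ to $(y_1+y_2,\,z_1,\,y_2,\,z_2-z_1)$. Here $\Phi$ is Faddeev's quantum dilogarithm, normalized so that $\Phi(x)$ conjugates $e^w$ to $e^w+e^{w+x}$ when $[w,x]=2\pi\ii\hbar$. The operator $\mathsf T$ satisfies $\mathsf T_{12}\mathsf T_{13}\mathsf T_{23}=\mathsf T_{23}\mathsf T_{12}$. If $\mathsf P$ exchanges the two factors, then
\begin{equation}\label{fml:inv}
\mathsf R^3=1,\qquad \mathsf T_{12}(\mathsf R\otimes1)\mathsf T_{21}=\zeta\,(\mathsf R\otimes\mathsf R)\,\mathsf P
\end{equation}
holds for $\mathsf R=\mathsf R_0$ and $\zeta=\zeta(0)$, where
$$\zeta(\alpha)=\exp\Big(\frac{\pi\ii}{12}\Big(\hbar+2+\frac1\hbar+\frac{\alpha^2}{\pi^2\hbar}\Big)\Big).$$
Any solution of (\ref{fml:inv}) gives a projective representation of the mapping class group, with multipliers in the group generated by $\zeta$ \cite[Section 1.4]{FK}.

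For real $\alpha$ put $\mathsf R_\alpha=\mathsf E(w)\mathsf R_0\mathsf E(-w)$, where $w=-\frac\alpha3(y+z)$.

\begin{theorem}\label{thm:operators}
The solutions of (\ref{fml:inv}) with $\mathsf R$ unitary are exactly
$$\mathsf R=\epsilon\,\mathsf R_\alpha,\qquad \zeta=\epsilon^{-1}\zeta(\alpha),\qquad\mbox{where}\ \alpha\in\R\ \mbox{and}\ \epsilon^3=1.$$
The pair $(\mathsf R_\alpha,\mathsf T)$ implements the isomorphisms $\widehat\rho,\widehat\omega$ of the generalized Kashaev algebra with $a=q^{-1}e^{-\alpha}$ and $b=qe^{\alpha}$. For every $\hbar$ there are infinitely many solutions with $\zeta=1$.
\end{theorem}

\begin{proof}
The operators $y_1+y_2$, $z_1+y_2$ and $z_2$ commute with $y_1-z_1+z_2$. So conjugation by $\mathsf T$ gives
\begin{equation}\label{fml:Tlin}
y_1\mapsto y_1+y_2,\qquad z_1+y_2\mapsto z_1+y_2,\qquad z_1+z_2\mapsto z_2 .
\end{equation}
Write $\mathsf R=\mathsf D\mathsf R_0$. The second equation of (\ref{fml:inv}) is equivalent to
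\begin{equation}\label{fml:grouplike}
\mathsf T(\mathsf D\otimes1)\mathsf T^{-1}=\frac{\zeta}{\zeta(0)}\,\mathsf D\otimes\mathsf D .
\end{equation}
For $r\in\R$ let $\mathsf D_r$ and $\mathsf D'_r$ be the conjugates of $\mathsf D$ by $\mathsf E(rz)$ and $\mathsf E(ry)$. The conjugates of $\mathsf D\otimes1$ by $\mathsf E(r(z_1+y_2))$ and by $\mathsf E(r(z_1+z_2))$ are equal. Conjugating this equality by $\mathsf T$, and using (\ref{fml:Tlin}) and (\ref{fml:grouplike}), we get
$$\mathsf D_r\otimes\mathsf D'_r=\mathsf D\otimes\mathsf D_r .$$
Hence $\mathsf D_r$ is a scalar multiple of $\mathsf D$, and then $\mathsf D'_r=\mathsf D$. So $\mathsf D$ is a function of $y$ which translations multiply by scalars. That is, $\mathsf D=c\,\mathsf E(-\alpha y)$ with $\alpha$ real and $|c|=1$. Conversely, by (\ref{fml:Tlin}) this operator satisfies (\ref{fml:grouplike}) with $\zeta=\zeta(0)/c$.

The conjugate of $w$ by $\mathsf R_0$ is $w'=-\frac\alpha3(z-2y)$. We have $w-w'=-\alpha y$ and $[w,-w']=2\pi\ii\hbar\alpha^2/3$. Therefore
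$$\mathsf R_\alpha=\mathsf E(w)\mathsf E(-w')\mathsf R_0=e^{-\ii\alpha^2/12\pi\hbar}\,\mathsf E(-\alpha y)\,\mathsf R_0 .$$
So $\mathsf R=\epsilon\mathsf R_\alpha$ for a scalar $\epsilon$, and $\zeta=\epsilon^{-1}\zeta(\alpha)$. As $\mathsf R_\alpha^3=1$, the equation $\mathsf R^3=1$ means that $\epsilon^3=1$.

Define the operators $h^s$ by (\ref{fml:sides}) with $c_0=\alpha$ and $c_1=0$. Then $\mathsf R_\alpha$ conjugates $y$ to $z-y-\alpha$ and $z$ to $-y$, hence $h^s$ to $h^{s+1}$. It follows that
\begin{equation}\label{fml:flip}
(1\otimes\mathsf R_\alpha^{-1})\,\mathsf T\,(\mathsf R_\alpha^{-1}\otimes1)=\Phi(x)\,\mathsf L_\alpha,\qquad x=h_1^0+h_2^0-\alpha,
\end{equation}
where $\mathsf L_\alpha$ implements the substitution (\ref{fml:L}). This operator implements $\widehat\varphi$, and $a,b$ are read off as in Lemma \ref{lem:family}.

Finally, if $\hbar+2+\hbar^{-1}+\alpha^2/\pi^2\hbar\in8\mathbb Z$, then $\zeta(\alpha)^3=1$ and we can take $\epsilon=\zeta(\alpha)$.
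\end{proof}

\noindent\textbf{Remark.} There is an algebraic version for every $q\in\C^*$. Keep Kashaev's $\widehat\omega$, and let $\widehat\rho=D\circ\widehat\rho_0$ satisfy (\ref{fml:rel}), where $\widehat\rho_0$ is Kashaev's rotation and $D$ is any automorphism of the division algebra of one triangle. As in (\ref{fml:grouplike}), $\widehat\omega\circ(D\otimes1)=(D\otimes D)\circ\widehat\omega$. Evaluating on $Y_2Z_2^{-1}$ shows that $D\otimes D$ fixes $Z_1Y_2Z_2^{-1}$. So $D(Z)$ is a scalar multiple of $Z$ and $D(Y)=Y$, and we obtain a generalized Kashaev algebra.
\medskip

\subsection{Boundary lengths}

Let $\lambda$ be an ideal triangulation and $\ell=(\ell_1,\dots,\ell_p)\in\R^p$. The Chekhov--Fock space $\mathcal H_\lambda(\ell)$ is the irreducible representation of the relations $[x_e,x_f]=2\pi\ii\hbar\,\sigma^\lambda_{ef}$ in which the sum of the $x_e$, over the ends of edges at the $i$--th puncture, equals $\ell_i$. Here $\sigma^\lambda$ is the usual antisymmetric matrix on the edges \cite{GL}. When the edge $e$ is exchanged, the Chekhov--Fock operator $\mathcal H_{\lambda'}(\ell)\to\mathcal H_\lambda(\ell)$ is $\Phi(x_e)\mathsf L'$. The unitary $\mathsf L'$ is determined up to a phase by the rule that it carries
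\begin{equation}\label{fml:CF}
x'_e\mapsto-x_e,\qquad x'_f\mapsto x_f+n_fx_e\quad(f\neq e).
\end{equation}
Here the two triangles are marked opposite to $e$, and $n_f$ is the number of their $2$--sides that lie on $f$.

Let $US$ be the unit tangent bundle of $S$. Pull the intersection form back to $H_1(US,\R)$. Its radical has a basis consisting of the tangent lifts $o_1,\dots,o_p$ of small counterclockwise loops around the punctures. Let $\mathcal S(\ell)\cong L^2(\R^g)$ be the irreducible representation of the relations
$$[u(c),u(c')]=-4\pi\ii\hbar\,c\cdot c',\qquad u(o_i)=\ell_i,$$
where $u(c)$ depends linearly on $c\in H_1(US,\R)$. This space does not involve a triangulation.

\begin{theorem}\label{thm:split}
Let $\alpha\in\R$. For each decorated ideal triangulation $\tau$, with underlying triangulation $\lambda$, there is a unitary isomorphism
$$L^2(\R^{2m})\cong\int^{\oplus}_{\ell_1+\dots+\ell_p=-2m\alpha}\mathcal H_\lambda(\ell)\otimes\mathcal S(\ell)\,d\ell$$
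with the following property. The operator which $(\mathsf R_\alpha,\mathsf T)$ assigns to a move acts on almost every fibre, up to a phase, as the Chekhov--Fock operator tensored with the identity.
\end{theorem}

\begin{proof}
If an edge $e$ joins the side $s$ of $\tau_i$ to the side $s'$ of $\tau_j$, put $x_e=h_i^s+h_j^{s'}-\alpha$. These operators satisfy the Chekhov--Fock relations \cite[Section 5]{GL}, and $\sum_ex_e=-m\alpha$.

Let $c$ be an oriented closed curve which never leaves a triangle by the side through which it entered. Give a passage from side $s$ to side $s+1$ the weight $h^{s+2}$, and give the reverse passage the weight $-h^{s+2}$. Let $u(c)$ be the sum of the weights. Then $[u(c),h_i^s]$ is $-2\pi\ii\hbar$ times the algebraic number $c_i^s$ of times that $c$ enters $\tau_i$ through the side $s$. This has three consequences. First, $u(c)$ commutes with every $x_e$. Second, modulo constants $u(c)$ is an injective linear function of the class of $c$ in $H_1(S,\R)$. Third, every linear combination of the $y_i,z_i$ which commutes with all $x_e$ lies in the image of this function, because its commutators with the $h_i^s$ define a cycle in the dual graph.

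Modulo constants, $u(c)=\sum_i(c_i^1h_i^0-c_i^0h_i^1)$. By the formula for the cup product,
$$[u(c),u(c')]=-2\pi\ii\hbar\sum_i\big(c_i^0c_i'^{\,1}-c_i^1c_i'^{\,0}\big)=-4\pi\ii\hbar\,c\cdot c' .$$

Now write $u(c)$ in terms of the operators $h_i^s-\alpha/3$, whose span contains no nonzero constant. The constant term is $\alpha/3$ times the number of right turns of $c$ minus the number of left turns. In the flat metric on $S$ made of equilateral triangles, this is $-\alpha/\pi$ times the total curvature of $c$. The total curvature is the integral of a closed $1$--form on $US$ over the tangent lift of $c$. Hence $u$ extends to a linear function on $H_1(US,\R)$.

At a corner between the sides $s$ and $s+1$ we have $h^s+h^{s+1}-\alpha=-h^{s+2}$. Summing over the corners at the $i$--th puncture shows that $u(o_i)$ is the sum $\ell_i$ of the $x_e$ at that puncture. In particular $\sum_i\ell_i=-2m\alpha$.

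Thus, modulo constants, the spans of the $x_e$ and of the $u(c)$ are orthogonal complements in a symplectic space of dimension $4m$. Their intersection is spanned by the $\ell_i$ and has dimension $p-1$. The first span has dimension $4m-(m+1)=3m-1$, so $\sum_ex_e=-m\alpha$ is the only relation among the $x_e$. Choosing a symplectic basis adapted to these subspaces, we get the direct integral from the Stone--von Neumann theorem.

Reindexings and mark rotations preserve all $x_e$ and $u(c)$. For a diagonal exchange, (\ref{fml:L}) shows that $\mathsf L_\alpha$ acts on the $x_f$ by (\ref{fml:CF}). We check that it preserves $u(c)$. Let $A,B$ be the sides $1,2$ of $\tau_i$, and let $C,D$ be the sides $1,2$ of $\tau_j$. After the exchange, $D,A$ are the sides $1,2$ of $\tau_i$, and $B,C$ are those of $\tau_j$. The arcs crossing the quadrilateral have the following weights.
$$
\begin{array}{c|cccc}
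 & A\to B & D\to A & B\to D & A\to C\\ \hline
\mbox{before} & h_i^0 & h_i^2+h_j^1 & h_i^1-h_j^1 & h_j^2-h_i^2\\
\mbox{after} & h_i^1+h_j^2 & h_i^0 & h_i^2-h_j^2 & h_i^1-h_j^1
\end{array}
$$
The substitution (\ref{fml:L}) takes the second row to the first. The other arcs are obtained by reversing direction or by exchanging $i$ and $j$. The tangent lift of $c$ is not affected by the exchange, and such lifts span $H_1(US,\R)$. So $\mathsf L_\alpha$ preserves $u$.

In particular $\mathsf L_\alpha$ preserves the $\ell_i$, so it acts fibre by fibre. Each fibre is irreducible under the $x_e$ and the $u(c)$. By Schur's lemma $\mathsf L_\alpha$ acts on it as $\mathsf L'\otimes1$, up to a phase. The same argument applies to reindexings and mark rotations, and the theorem follows from (\ref{fml:flip}).
\end{proof}

\noindent\textbf{Remark.} The values $a=q^{-2}$, $b=q^3$ singled out in \cite{GL} give $e^{-\alpha}=q^2$. The relation $\sum_ex_e=-m\alpha$ then says that the symmetrized product of all the $e^{x_e}$ equals $q^{2m}$. This is the relation by which the quantum Teichm\"uller space is divided in \cite{GL}.

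\end{document}
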